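\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ctr}{\operatorname{ctr}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\renewcommand{\labelenumi}{(\roman{enumi})}

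\title[The Torelli Problem for the Harmonic Volume]{The Torelli Problem
for the Harmonic Volume of a Compact Riemann Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14C34, 14H15; Secondary 14C25, 32G20}

\begin{abstract}
Given a marked compact Riemann surface $X$ of genus $g\ge 3$, its
harmonic volume (in the sense of B.~Harris) is a point of a real torus
which does not depend on $X$. We show that this point alone, without
the period matrix, determines a very general $X$. The periods are
recovered by linear algebra from the image of the differential of the
harmonic volume, wherever that differential is injective. Finally, for
$g\ge5$ we prove that only countably many exceptions occur among the
surfaces which satisfy three explicit genericity conditions.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a compact Riemann surface of genus $g\ge3$ with a symplectic
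basis of its homology. Three harmonic 1-forms with integral periods and
vanishing cup products map $X$ to a cycle in $\R^3/\Z^3$ which bounds.
B.~Harris \cite{Harris} called the enclosed volume a \emph{harmonic
volume} and expressed it as an iterated integral of length two. The
doubles of these volumes are the coordinates of a real analytic map
\[
\nu:\cT\longrightarrow(\R/\Z)^{\binom{2g}{3}-2g}
\]
on Torelli space. The \emph{Torelli problem} for the harmonic volume
asks whether $\nu(X)$ determines $X$.

The local part of this problem has been solved. Harris computed the
differential of $\nu$ and showed that $\nu$ is not constant. Forty
years later Hain \cite{Hain-rank} and Gao and Zhang \cite{GZ} proved
that $\nu$ is an immersion at a general point (see Theorem
\ref{local}). The global part has, to our knowledge, remained open in
every genus. Exceptions must be allowed: $\nu$ vanishes on the
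hyperelliptic locus, and it is constant on certain non-hyperelliptic
families as well (\cite{QZ}, \cite{two-parameter}). Harmonic volumes
also enter the pointed Torelli theorem of Hain and Pulte
(\cite{Hain-geometry}, \cite{Pulte}). There, however, the period matrix
is part of the data. It is the period matrix which determines the
surface, and the iterated integrals serve to locate the base point.

We prove that in every genus $g\ge3$ a very general $X$ is the only
point of $\cT$ with harmonic volume $\nu(X)$ (see Theorem
\ref{global}). The reason is that, at every point where $\nu$ is an
immersion, the tangent space to its image determines the Hodge
decomposition of $H^1(X)$ (see Theorem \ref{tangent}). In genus three
the exceptions are dense (see Remark \ref{dense}), so ``very general''
cannot be replaced by an open condition there.

Finally we show for $g\ge5$ that only countably many exceptions remain
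once we discard three kinds of special surfaces: those with a special
Mumford--Tate group, those whose Jacobian is isogenous to its complex
conjugate, and those with torsion harmonic volume (see Theorem
\ref{countable}).

Deducing a generic Torelli theorem from a first derivative is the
method of Carlson and Griffiths \cite{CG} and Donagi \cite{Donagi}. The
computation in Section \ref{reciprocity} is related to the one by which
Collino and Pirola \cite{CP} found the equation of a plane quartic in
the infinitesimal invariant of its Ceresa cycle. In their setting the
Hodge decomposition is known, whereas here it is the unknown. Theorem
\ref{countable} rests on the Ax--Schanuel theorem, which was applied to
the fibres and the torsion values of $\nu$ in \cite{GZ} and \cite{KT}.

\section{Harmonic Volumes and the Hodge Decomposition}\label{first}

Background on harmonic volumes can be found in \cite{Harris} and in the
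survey \cite{Tadokoro}.

Fix a closed oriented surface of genus $g\ge3$. Write $H_\Z$ for its
first cohomology and $(a,b)=\int a\wedge b$ for the cup product.
\emph{Torelli space} $\cT$ is the connected complex manifold of
dimension $3g-3$ whose points are the compact Riemann surfaces $X$ with
a symplectic isomorphism $H^1(X,\Z)\cong H_\Z$. The group $\Sp(H_\Z)$
acts on $\cT$ with finite stabilizers, and $-X$ denotes $X$ with the
opposite marking. Each $X\in\cT$ gives a decomposition
$H_\C=H^{1,0}\oplus H^{0,1}$. By the classical Torelli theorem, $X$ and
$X'$ give the same decomposition if and only if $X'=\pm X$. When $X$ is
given, we identify cohomology classes with harmonic forms on $X$.

Let $P\subset\Lambda^3H$ be the kernel of the contraction
\[
\ctr:\Lambda^3H\longrightarrow H,\qquad
a\wedge b\wedge c\longmapsto(b,c)\,a+(c,a)\,b+(a,b)\,c,
\]
and let $U$ be the dual of $P$. Subscripts indicate coefficients. The
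space $U_\C$ is a non-trivial irreducible representation of $\Sp(H_\C)$
of dimension $\binom{2g}{3}-2g$.

A point $p\in X$ defines the map $j:x\mapsto(a\mapsto\int_p^xa)$ from
$X$ to the torus $\Hom(H_\Z,\R/\Z)$. The invariant 3-forms with
integral periods on this torus are the elements of $\Lambda^3H_\Z$. The
Ceresa cycle $j_*[X]-(-j)_*[X]$ is the boundary of a 3-chain $\Gamma$.

\begin{definition}
The \emph{pointed harmonic volume}
$\nu(X,p)\in\Hom(\Lambda^3H_\Z,\R/\Z)$ is integration over $\Gamma$.
The \emph{harmonic volume} $\nu(X)\in U_\R/U_\Z$ is its restriction to
$P_\Z$. We write $T_X\subset U_\R$ for the image of the differential
$d\nu_X$.
\end{definition}

The point $\nu(X)$ does not depend on $p$, by \eqref{basepoint} below.
It is twice the invariant of Harris, so our injectivity statements hold
for his invariant too. Under the identification of $U_\R/U_\Z$ with the
primitive intermediate Jacobian of $\Jac(X)$, it is the Abel--Jacobi
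image of the Ceresa cycle. The map $\nu$ is real analytic and
$\Sp(H_\Z)$-equivariant. In particular $\nu(-X)=-\nu(X)$.

The aim of this section is the following theorem.

\begin{theorem}\label{tangent}
Let $X,X'\in\cT$ and suppose that $d\nu_X$ is injective. If
$T_{X'}=T_X$ as subspaces of $U_\R$, then $X'=\pm X$.
\end{theorem}

\subsection{The First Variation}

The differential of $\nu$ was computed in \cite{Harris}. We derive it
in the form we need. Suppose that $j$ moves with velocity $h$, so that
$h$ assigns a function $h_a$ on $X$ to every $a\in H_\R$. Since $-1$
acts on 3-forms by $-1$, the two halves of the Ceresa cycle contribute
equally, and the derivative of $\int_\Gamma a\wedge b\wedge c$ is
\begin{equation}\label{sweep}
2\int_X\big(h_a\,b\wedge c+h_b\,c\wedge a+h_c\,a\wedge b\big).
\end{equation}
A change of base point translates $j$. Taking $h$ constant on $X$, we
find
\begin{equation}\label{basepoint}
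\nu(X,p)(\varphi)-\nu(X,p')(\varphi)=2\int_p^{p'}\ctr(\varphi)
\pmod{\Z}.
\end{equation}

Now let $\mu$ be a smooth Beltrami differential on $X$. For small real
$t$, let $X_t$ be the complex structure whose $(1,0)$-forms are locally
the multiples of $dz+t\mu\,d\bar z$. Every real tangent vector to $\cT$
at $X$ arises in this way, and it is zero if and only if
$\mu=\dbar\zeta$ for a smooth vector field $\zeta$ of type $(1,0)$. For
$\omega\in H^{1,0}$ decompose the $(0,1)$-form $\mu\omega$ as
\begin{equation}\label{decomposition}
\mu\omega=\xi_\mu\omega+\dbar u_\omega,\qquad
\xi_\mu\omega\in H^{0,1},
\end{equation}
with a smooth function $u_\omega$ depending linearly on $\omega$. The
closed form $\omega+t(\xi_\mu\omega+du_\omega)$ has type $(1,0)$ on
$X_t$ to first order in $t$, so it is harmonic to first order. The form
$t\,\xi_\mu\omega$ is also harmonic to first order. Hence the harmonic
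representative of the class $\omega$ on $X_t$ is
$\omega+t\,du_\omega+O(t^2)$. Up to constants, which do not matter on
$P$, we therefore have $h_\omega=u_\omega$ and
$h_{\bar\omega}=\overline{u_\omega}$.

Define a linear form $v_\mu$ on $\Lambda^3H_\C$ by
\begin{equation}\label{v}
v_\mu(\omega\wedge\omega'\wedge\alpha)
=\int_X(u_\omega\,\omega'-u_{\omega'}\,\omega)\wedge\alpha
\qquad(\omega,\omega'\in H^{1,0},\ \alpha\in H^{0,1})
\end{equation}
on the component of type $(2,1)$, and by zero on the other three
components. Its restriction to $P_\C$, also written $v_\mu$, does not
depend on the constants in the $u_\omega$. Formula \eqref{sweep} becomes
\begin{equation}\label{variation}
d\nu_X(\mu)=2\,(v_\mu+\overline{v_\mu}).
\end{equation}
As $v_\mu$ is complex linear in $\mu$, the space $T_X\otimes\C$ is
spanned by the $v_\mu$ and their conjugates. In particular, all its
elements vanish on $\Lambda^3H^{1,0}\subset P_\C$.

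\subsection{A Reciprocity Law}\label{reciprocity}

Consider the space
\[
\mathfrak n:=\{A\in\mathfrak{sp}(H_\C)\mid
AH^{1,0}\subset H^{0,1},\ AH^{0,1}=0\},
\]
whose elements act on $P_\C$ as derivations. Fix $A\in\mathfrak n$ and
a basis $\omega_1,\dots,\omega_g$ of $H^{1,0}$, and put
$\alpha_i:=A\omega_i$. Since $A\in\mathfrak{sp}(H_\C)$, the 2-form
$\omega_i\wedge\alpha_j-\omega_j\wedge\alpha_i$ has integral zero.
Hence there is a function $f_{ij}$, unique up to a constant, such that
\begin{equation}\label{eta}
\eta_{ij}:=\partial f_{ij}\qquad\text{satisfies}\qquad
d\eta_{ij}=\omega_i\wedge\alpha_j-\omega_j\wedge\alpha_i.
\end{equation}
Thus $\eta_{ij}=-\eta_{ji}$ is the correction term which makes the
iterated integral $\int(\omega_i\alpha_j-\omega_j\alpha_i-\eta_{ij})$
homotopy invariant. By Stokes' theorem,
\begin{equation}\label{orthogonal}
\int_X\eta_{ij}\wedge\alpha=\int_Xdf_{ij}\wedge\alpha=0
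\qquad\text{for all }\alpha\in H^{0,1}.
\end{equation}

\begin{proposition}\label{law}
For every Beltrami differential $\mu$,
\[
v_\mu\big(A(\omega_i\wedge\omega_j\wedge\omega_k)\big)
=\int_X\big(\eta_{jk}\wedge\mu\omega_i+\eta_{ki}\wedge\mu\omega_j
+\eta_{ij}\wedge\mu\omega_k\big).
\]
\end{proposition}

\noindent{\bf Proof:}
The element $A(\omega_i\wedge\omega_j\wedge\omega_k)$ is the cyclic sum
of the terms $\omega_i\wedge\omega_j\wedge\alpha_k$. Insert it in
\eqref{v} and collect the terms which contain $u_i:=u_{\omega_i}$. They
add up to
\[
\int_Xu_i\,(\omega_j\wedge\alpha_k-\omega_k\wedge\alpha_j)
=\int_Xu_i\,d\eta_{jk}
=\int_X\eta_{jk}\wedge\dbar u_i
=\int_X\eta_{jk}\wedge\mu\omega_i.
\]
The last step uses \eqref{decomposition} and \eqref{orthogonal}. \qed

\begin{proposition}\label{kernel}
Suppose that $A\in\mathfrak n$ and that $v_\mu\circ A$ vanishes on
$\Lambda^3H^{1,0}$ for every $\mu$. Then there is a Beltrami
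differential $\lambda$ with $A|_{H^{1,0}}=\xi_\lambda$ and
$d\nu_X(\lambda)=0$. In particular, $A=0$ if $d\nu_X$ is injective.
\end{proposition}

\noindent{\bf Proof:}
In Proposition \ref{law}, $\mu$ is an arbitrary smooth Beltrami
differential. The hypothesis therefore gives the pointwise identity of
smooth quadratic differentials
\begin{equation}\label{koszul}
\omega_i\eta_{jk}+\omega_j\eta_{ki}+\omega_k\eta_{ij}=0.
\end{equation}
The $\omega_k$ have no common zero, so there are smooth vector fields
$\zeta_k$ of type $(1,0)$ with $\sum_k\omega_k\zeta_k=1$. Define the
functions $s_i:=\sum_k\eta_{ik}\zeta_k$. Multiplying \eqref{koszul} by
$\zeta_k$ and summing over $k$, we obtain
\begin{equation}\label{division}
\eta_{ij}=s_i\omega_j-s_j\omega_i.
\end{equation}
Differentiate this and compare with \eqref{eta}. The $(0,1)$-forms
$\beta_i:=\alpha_i-\dbar s_i$ then satisfy
$\beta_i\otimes\omega_j=\beta_j\otimes\omega_i$. Multiplying by
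$\zeta_j$ and summing over $j$ gives $\beta_i=\lambda\omega_i$, where
$\lambda:=\sum_j\beta_j\otimes\zeta_j$ is a Beltrami differential. Thus
\[
\lambda\omega_i=\alpha_i+\dbar(-s_i).
\]
This is the decomposition \eqref{decomposition} for $\lambda$. So
$\xi_\lambda\omega_i=A\omega_i$, and we may take $u_{\omega_i}=-s_i$.
By \eqref{v}, \eqref{division} and \eqref{orthogonal},
\[
v_\lambda(\omega_i\wedge\omega_j\wedge\alpha)
=-\int_X\eta_{ij}\wedge\alpha=0.
\]
Hence $d\nu_X(\lambda)=0$. If $d\nu_X$ is injective, then
$\lambda=\dbar\zeta$ for some $\zeta$. In that case
$\lambda\omega=\dbar(\omega\zeta)$ for all $\omega\in H^{1,0}$, so that
$\xi_\lambda=0$. \qed

\subsection{Recovering the Periods}

We can now read off the Hodge decomposition from the Lie algebra
\[
\mathfrak g:=\{B\in\mathfrak{sp}(H_\R)\mid B\cdot T_X\subset T_X\},
\]
which is obtained from $T_X$ by solving linear equations.

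\medskip
\noindent{\bf Proof of Theorem \ref{tangent}:}
Let $J\in\mathfrak{sp}(H_\R)$ act by $\sqrt{-1}$ on $H^{1,0}$ and by
$-\sqrt{-1}$ on $H^{0,1}$. Every $v_\mu$ and every $\overline{v_\mu}$
lies in an eigenspace of $J$, so $J\in\mathfrak g$. Since $T_{X'}=T_X$,
the corresponding operator $J'$ of $X'$ lies in $\mathfrak g$ too.

The eigenspaces of $\operatorname{ad}J$ on $\mathfrak{sp}(H_\C)$ are
$\mathfrak n$, its conjugate $\bar{\mathfrak n}$, and the centralizer
of $J$. As $J\in\mathfrak g$, the algebra $\mathfrak g_\C$ is the sum
of its intersections with these three spaces. Let
$A\in\mathfrak g_\C\cap\mathfrak n$. Then $v_\mu\circ A$ lies in
$T_X\otimes\C$ for every $\mu$, and so it vanishes on
$\Lambda^3H^{1,0}$. Proposition \ref{kernel} gives $A=0$. By
conjugation, $\mathfrak g_\C\cap\bar{\mathfrak n}=0$ as well. Thus $J$
is central in $\mathfrak g$.

In particular $J'$ preserves $H^{1,0}(X)$, which is therefore the sum
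of its intersections with $H^{1,0}(X')$ and $H^{0,1}(X')$. The
hermitian form $\sqrt{-1}\,(a,\bar a)$ is positive definite on
$H^{1,0}(X)$ and negative definite on $H^{0,1}(X')$, so the second
intersection is zero. Hence $H^{1,0}(X)=H^{1,0}(X')$ and $X'=\pm X$.
\qed

\section{A Generic Torelli Theorem for Harmonic Volumes}

We now pass from the derivative of $\nu$ to its values. Define the
\emph{exceptional set}
\[
E:=\{X\in\cT\mid\nu(X')=\nu(X)\text{ for some }X'\in\cT,\ X'\ne X\}.
\]
To bound it we combine Section \ref{first} with the known local result,
which we recall first.

\subsection{The Local Torelli Theorem}

The following is Theorem 1 of \cite{Hain-rank}, where it is stated as
the maximality of the rank of the Ceresa normal function. It was proved
independently in \cite{GZ}.

\begin{theorem}[Hain, Gao--Zhang]\label{local}
For $g\ge3$, the points $X$ at which $d\nu_X$ is not injective form a
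proper real analytic subset $D$ of $\cT$.
\end{theorem}

\subsection{A Global Torelli Theorem}

\begin{theorem}\label{global}
Let $g\ge3$. Then $E$ is contained in a countable union of locally
closed real analytic submanifolds of $\cT$ of positive codimension. In
particular, outside a meagre set of measure zero, a marked Riemann
surface is determined among all marked Riemann surfaces of genus $g$ by
its harmonic volume.
\end{theorem}

\noindent{\bf Proof:}
The set $E$ is the first projection of
\[
R:=\{(X,X')\mid X\ne X',\ \nu(X)=\nu(X')\},
\]
which is a real analytic subset of the complement of the diagonal in
$\cT\times\cT$. A real analytic set is a countable union of connected
real analytic submanifolds. On each of them the rank of an analytic map
drops only along a proper analytic subset. By induction on the
dimension we can therefore write
\begin{equation}\label{strata}
R=\bigcup\nolimits_{m\in\mathbb N}Z_m,
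\end{equation}
where each $Z_m$ is a connected real analytic submanifold on which the
first projection has constant rank. It suffices to show that this rank
is always less than $6g-6$.

Suppose not. Then the projection has a local section. So there are a
non-empty open set $O\subset\cT\setminus D$ and an analytic map
$\phi:O\to\cT$ without fixed points such that $\nu\circ\phi=\nu$. For
$X\in O$ the chain rule gives $T_X\subset T_{\phi(X)}$. Since
$\dim T_X=6g-6$, the two spaces are equal, and Theorem \ref{tangent}
shows that $\phi(X)=-X$. But then $2\nu=0$ on $O$, whereas $\nu$ is an
immersion there. \qed

\medskip
By equivariance, for $X\notin E$ the $\Sp(H_\Z)$-orbit of $\nu(X)$
determines the unmarked surface. There is also a pointed version, again
with no periods among the data.

\begin{corollary}
Let $X\in\cT\setminus E$ and let $p$ be any point of $X$. If
$\nu(X',p')=\nu(X,p)$, then $X'=X$ and $p'=p$.
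\end{corollary}

\noindent{\bf Proof:}
Restriction to $P_\Z$ gives $X'=X$. Since $\ctr(\Lambda^3H_\Z)=H_\Z$,
formula \eqref{basepoint} and Abel's theorem show that $2p$ and $2p'$
are linearly equivalent. The hyperelliptic locus lies in $E$, because
$\nu$ vanishes on it. So $X$ is not hyperelliptic, and $p=p'$. \qed

\begin{remark}\label{dense}
For $g=3$ the set $E$ is dense. To see this, let $\tau$ be the
transvection along some $x\in H_\Z\setminus\{0\}$. On $P$ we have
$\tau^n-1=n(\tau-1)$, and every element of the rational subspace
$Q:=(\tau-1)P_\R$ is divisible by $x$. Let $X\notin D$. Here
$\dim P=14$ and $\dim T_X=12$, so the annihilator of $T_X$ consists of
the forms $\Omega+\bar\Omega$ with $\Omega\in\Lambda^3H^{1,0}$. For
$\Omega\ne0$ the product $x\wedge(\Omega+\bar\Omega)$ has the non-zero
$(3,1)$-component $x^{0,1}\wedge\Omega$. Hence the annihilator meets
$Q$ trivially. For a local lift $\tilde\nu$ of $\nu$ to $U_\R$, the map
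$X\mapsto\tilde\nu(X)|_Q$ is therefore a submersion off $D$, and it
takes rational values on a dense set. For $X$ in this set there is an
$n\ge1$ with $\nu(\tau^nX)=\nu(X)$, while $\tau^nX\ne X$.
\end{remark}

\subsection{The Exceptional Set in Genus at Least Five}

Let $\cG$ be the set of all $X\in\cT$ such that
\begin{enumerate}
\item the Mumford--Tate group of $H^1(X,\Q)$ is $\GSp(H_\Q)$,
\item $\Jac(X)$ is not isogenous to its complex conjugate, and
\item $\nu(X)$ has infinite order.
\end{enumerate}
The complement of $\cG$ is a countable union of proper closed real
analytic subsets. For (i) this is classical, and for (iii) it holds
because $\nu$ is not constant. Condition (ii) fails where
$\gamma H^{1,0}=H^{0,1}$ for some $\gamma\in\mathrm{GL}(H_\Q)$. Such an
equation cannot hold on all of $\cT$, since the period map is not both
holomorphic and antiholomorphic.

\begin{theorem}\label{countable}
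For $g\ge5$ the set $E\cap\cG$ is at most countable.
\end{theorem}

The proof needs Lemma \ref{eigenspaces}, which we postpone to the end
of the section, and the Ax--Schanuel theorem in the following form.
Consider an admissible graded-polarizable variation of integral mixed
Hodge structure on a smooth irreducible variety $Y$ with base point
$y_0$. Assume that the Zariski closure $G$ of its monodromy group is
connected. Consider pairs consisting of a point $y\in Y$ and a linear
isomorphism from the complex fibre at $y$ to the one at $y_0$. Let
$\Sigma$ be the set of those pairs which are given by parallel
transport along a path. Then $\Pi:=G(\C)\cdot\Sigma$ is an algebraic
principal $G$-bundle over $Y$.

\begin{theorem}[Bakker--Tsimerman {\cite[Theorem 1.3]{BT}}; see also
\cite{BCFN}]\label{AS}
Let $W\subset\Pi$ be an irreducible algebraic subvariety and let $C$ be
an irreducible analytic component of $W\cap\Sigma$. If
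$\dim W-\dim C<\dim G$, then the image of $C$ is not Zariski dense in
$Y$.
\end{theorem}

We also use three standard facts. For a polarizable variation of pure
Hodge structure, the connected algebraic monodromy group is semisimple
\cite{Deligne}, and it is normal in the derived group of the generic
Mumford--Tate group \cite{Andre}. For an admissible variation of mixed
Hodge structure, the monodromy invariants form a constant subvariation
(the theorem of the fixed part, \cite{SZ}).

\medskip
\noindent{\bf Proof of Theorem \ref{countable}:}
The manifolds $Z_m$ in \eqref{strata} on which the first projection has
rank zero contribute countably many points to $E$. Through each point
of any other $Z_m$ passes a real analytic arc whose first projection is
not constant. It is therefore enough to derive a contradiction from the
existence of a real analytic arc $(X_t,X'_t)$ in $R$ with $X_t$ not
constant and $X_0\in\cG$.

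\smallskip
\emph{Step 1: complexification.}
Let $\cM$ be the moduli space of curves with level three structure. It
carries the variation $\HH$ with fibre $H$. The Ceresa normal function
gives an admissible variation $\VV$ on $\cM$, which is an extension of
$\Z(0)$ by the variation of weight $-1$ with fibre $U$ (see
\cite{Hain-rank}). A local lift $\tilde\nu$ of $\nu$ to $U_\R$
determines a flat trivialization $\VV_\Z\cong U_\Z\oplus\Z$. With a
suitable choice of sign for the extension, we have in this
trivialization
\begin{equation}\label{coset}
F^0\VV_X\cap(U_\C\times\{1\})
=\big(\tilde\nu(X)+F^0U_\C\big)\times\{1\}.
\end{equation}
Here $U_\C=F^0U_\C\oplus\overline{F^0U_\C}$, so $\tilde\nu(X)$ is the
only real point of this coset.

The complex conjugate variety $\cM^c$ has the same underlying space as
$\cM$. The same local systems, with the conjugate Hodge filtrations,
are admissible variations on it. The real analytic arc
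\[
y(t):=(X_t,X_t,X'_t,X'_t)\in\cM\times\cM^c\times\cM\times\cM^c
\]
extends holomorphically to small complex $t$. Let $Y$ be the smooth
locus of its Zariski closure; it is irreducible. For all but countably
many small real $t$ we have $X_t\in\cG$ and $y(t)\in Y$. After moving
the origin we may thus assume that $y_0:=y(0)$ lies in $Y$.

Let $\HH_i$ and $\VV_i$ be the variations on $Y$ pulled back from the
$i$-th factor. We trivialize them along the arc by means of the
markings and of one common lift
$\tilde\nu(X_t)=\tilde\nu(X'_t)$. The connected algebraic monodromy
group of $\bigoplus_i(\HH_i\oplus\VV_i)$ is then a subgroup
\[
G\subset\prod\nolimits_{i=1}^4\Sp(H_i)\ltimes U_i,
\]
where $H_i$ and $U_i$ are copies of $H_\C$ and $U_\C$.

The involution $(y_1,y_2,y_3,y_4)\mapsto(y_2,y_1,y_4,y_3)$ is
antiholomorphic and takes subvarieties to subvarieties. It fixes the
real arc pointwise, so it preserves $Y$. It also interchanges the local
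systems. Hence $G$ is stable under the simultaneous exchange of indices
$1\leftrightarrow2$, $3\leftrightarrow4$; we call this \emph{the
symmetry}. Having noted it, we replace $Y$ by a finite \'etale cover on
which the monodromy lies in $G$. Put
$N:=G\cap(U_1\oplus\dots\oplus U_4)$. The quotient $G/N$ is the
algebraic monodromy group of $\bigoplus_i\HH_i$, so it is semisimple.

\smallskip
\emph{Step 2: the maps $G\to\Sp(H_1)$ and $N\to U_1$ are surjective.}
By (i), the generic Mumford--Tate group of $\HH_1$ is $\GSp$. So the
image of $G$ in $\Sp(H_1)$ is a connected normal subgroup. If it were
trivial, $\HH_1$ would be constant by the theorem of the fixed part,
and then $X_t$ would be constant. Hence the image is $\Sp(H_1)$.

The image of $N$ in $U_1$ is now a subrepresentation, so it is $0$ or
$U_1$. Suppose that it is $0$. Then $G$ acts on the fibre
$U_1\oplus\C$ of $\VV_1$ through the semisimple group $G/N$. It fixes
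exactly one vector of $U_1\times\{1\}$, and by uniqueness this vector
is rational. By the theorem of the fixed part it spans a mixed Hodge
substructure, which maps isomorphically to $\Q(0)$. So it lies in
$F^0$, and by \eqref{coset} it equals $(\tilde\nu(X_0),1)$. This
contradicts (iii).

By the symmetry, both assertions also hold for the index $2$.

\smallskip
\emph{Step 3: the structure of $N$.}
Exactly one simple factor $\mathfrak s_1\cong\mathfrak{sp}_{2g}$ of the
Lie algebra of $G/N$ acts non-trivially on $H_1$. Define
$\mathfrak s_2$ likewise for $H_2$.

Suppose that $\mathfrak s_1$ also acts non-trivially on $H_j$. Then it
maps isomorphically onto $\mathfrak{sp}(H_j)$, and the other simple
factors act trivially on $H_j$. Every automorphism of
$\mathfrak{sp}_{2g}$ is inner. Hence $\Hom_G(H_1,H_j)$ is a line, and
it is spanned by some $\gamma\in\GSp(H_\Q)$. By the theorem of the
fixed part, this line is a Hodge structure of rank one and weight zero.
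So $\gamma$ defines an isomorphism $\HH_1\to\HH_j$ of rational
variations. For $j=2$ this is excluded by (ii). After interchanging the
labels $3$ and $4$ if necessary, two cases remain.

\begin{itemize}
\item[(A)] $\mathfrak s_1$ acts trivially on $H_2$, $H_3$ and $H_4$.
\item[(B)] $\mathfrak s_1$ acts non-trivially on $H_3$. By the
symmetry, $\mathfrak s_2$ acts non-trivially on $H_4$, so
$\mathfrak s_1$ acts trivially on $H_2$ and $H_4$. One and the same
$\gamma\in\GSp(H_\Q)$ defines rational isomorphisms $\HH_1\to\HH_3$ and
$\HH_2\to\HH_4$.
\end{itemize}

In both cases $\dim Y\le12g-12$. An isogeny class contains only
countably many Jacobians, so in case (B) the projection of $Y$ to the
first two factors has countable fibres. Thus
\begin{equation}\label{dimB}
\dim Y\le6g-6\qquad\text{in case (B)}.
\end{equation}

The submodule $\mathfrak s_1\cdot N$ of $N$ lies in $U_1$ in case (A)
and in $U_1\oplus U_3$ in case (B). By Step 2 it projects onto $U_1$.
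By complete reducibility it contains the graph of an equivariant map
$\kappa:U_1\to U_3$. In case (A) we have $\kappa=0$. In case (B),
Schur's lemma shows that $\kappa$ is a scalar multiple, possibly zero,
of the map induced by $\gamma$. Regard $\kappa$ as an endomorphism of
$U_\C$. Then the symmetry gives
\begin{equation}\label{translations}
N\supset\{(n_1,n_2,\kappa n_1,\kappa n_2)\mid n_1,n_2\in U_\C\}.
\end{equation}

We claim that
\begin{equation}\label{rank}
\rk(1-\kappa)\ge\dim Y.
\end{equation}
If $\kappa$ is not a scalar, we are in case (B), and \eqref{rank}
follows from Lemma \ref{eigenspaces} and \eqref{dimB}. If $\kappa$ is a
scalar different from $1$, the rank is $\binom{2g}{3}-2g\ge12g$. It
remains to exclude $\kappa=1$. In that case $\gamma$ is a scalar, again
by Lemma \ref{eigenspaces}. So $\HH_1$ and $\HH_3$ define the same
decomposition of $H_\C$ at $y_0$. Depending on the labelling, this
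means $H^{1,0}(X_0)=H^{0,1}(X'_0)$ or $H^{1,0}(X_0)=H^{1,0}(X'_0)$. The
first equation contradicts the sign of $\sqrt{-1}\,(a,\bar a)$ on the
two sides. Since $X'_0\ne X_0$, the second gives $X'_0=-X_0$. Then
$2\nu(X_0)=0$, against (iii). This proves \eqref{rank}.

\smallskip
\emph{Step 4: a dimension count.}
Let $\Sigma\subset\Pi$ be attached to $\bigoplus_i(\HH_i\oplus\VV_i)$
as in Theorem \ref{AS}. A point of $\Pi$ carries the Hodge filtrations
at a point of $Y$ over to the fibre at $y_0$. As in \eqref{coset}, it
thereby defines four subspaces $F_i\subset U_\C$ and a coset $L_i$ of
each $F_i$. These depend algebraically on the point, because the Hodge
bundles are algebraic. An element $(n_1,\dots,n_4)\in N$ fixes $F_i$
and moves $L_i$ to $L_i+n_i$.

Let $\Pi^\circ\subset\Pi$ be the Zariski open set where
$F_1\oplus F_2=U_\C=F_3\oplus F_4$. On it $L_1\cap L_2$ and
$L_3\cap L_4$ are single points, and their difference is a morphism
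\[
\delta:\Pi^\circ\longrightarrow U_\C.
\]
Denote by $p_1,p_2$ the projections of $F_1\oplus F_2$ to its summands.
Translating $L_1$ by $n_1$ and $L_2$ by $n_2$ moves their common point
by $p_2n_1+p_1n_2$. If $\kappa\ne0$, then $F_3=\kappa F_1$ and
$F_4=\kappa F_2$ on all of $\Pi$, since $\gamma$ is a $G$-equivariant
isomorphism of variations. Whether or not $\kappa$ vanishes, it follows
that the element \eqref{translations} of $N$ changes $\delta$ by
\[
(1-\kappa)(p_2n_1+p_1n_2).
\]
The vector $p_2n_1+p_1n_2$ runs through all of $U_\C$. By \eqref{rank},
the differential of $\delta$ therefore has rank at least $\dim Y$ at
every point of the smooth variety $\Pi^\circ$. As
$\dim\Pi=\dim Y+\dim G$, we conclude that
\[
\dim\delta^{-1}(0)\le\dim G.
\]

Lift the arc $y(t)$ to $\Sigma$ by parallel transport. For real $t$ we
have $F_2=\overline{F_1}$ and $F_4=\overline{F_3}$, so the lift lies in
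$\Pi^\circ$. Moreover all four cosets $L_i$ contain $\tilde\nu(X_t)$.
Thus $\delta$ vanishes on the lift for real $t$, and hence for small
complex $t$. Let $W$ be the Zariski closure of the lift, and let $C$ be
a component of $W\cap\Sigma$ which contains it. Then
$\dim W\le\dim G$ and $\dim C\ge1$. By Theorem \ref{AS} the arc is not
Zariski dense in $Y$. This contradicts the definition of $Y$. \qed

\begin{remark}
We do not know whether $E\cap\cG$ is empty for large $g$, nor whether
it is countable for $g=4$. The only step of the proof which fails in
genus four is the estimate of Lemma \ref{eigenspaces}.
\end{remark}

\subsection{A Lemma on Eigenspaces}

\begin{lemma}\label{eigenspaces}
Let $g\ge5$ and suppose that $\gamma\in\GSp(H_\C)$ is not a scalar.
Then every eigenspace of $\gamma$ in $U_\C$ has codimension at least
$6g-6$.
\end{lemma}

\noindent{\bf Proof:}
We may rescale $\gamma$ into $\Sp(H_\C)$ and replace $U_\C$ by its dual
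$P_\C$. Let $e_{\pm1},\dots,e_{\pm g}$ be a symplectic basis, with
$(e_i,e_j)=0$ unless $j=-i$. Then $e_i\wedge e_j\wedge e_k\in P_\C$
whenever $|i|,|j|,|k|$ are distinct.

First let $\gamma$ be semisimple. We can choose the basis such that
$\gamma e_i=t_ie_i$ with $t_{-i}=t_i^{-1}$. Suppose that
$t_i\ne t_{-i}$ for some $i$, say for $i=1$. Consider the
$2(g-1)(g-2)$ pairs
\[
\{e_1\wedge e_j\wedge e_k,\ e_{-1}\wedge e_j\wedge e_k\},
\qquad1<|j|<|k|.
\]
Otherwise all $t_i$ are $\pm1$, and we may assume that $t_1\ne t_2$. In
that case consider the $4(g-2)(g-3)$ pairs
\[
\{e_{\epsilon}\wedge e_j\wedge e_k,\
e_{2\epsilon}\wedge e_j\wedge e_k\},
\qquad\epsilon=\pm1,\quad2<|j|<|k|.
\]
Each list consists of linearly independent eigenvectors, and the two
members of a pair have different eigenvalues. So the codimension of any
eigenspace is at least the number of pairs. For $g\ge5$ both numbers
are at least $6g-6$.

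For general $\gamma$, each eigenspace lies in an eigenspace of the
semisimple part of $\gamma$. This settles the lemma unless the
semisimple part is $\pm1$, so we may assume that $\gamma\ne1$ is
unipotent. The closure of its conjugacy class contains the minimal
non-trivial unipotent class (see \cite{CM}, Section 4.3). That is the
class of the transvection $\tau$ which sends $e_{-1}$ to $e_{-1}+e_1$
and fixes the other basis vectors. Hence
$\rk(\gamma-1)\ge\rk(\tau-1)$ on $P_\C$. For $1<|j|<|k|$, the map
$\tau-1$ sends $e_{-1}\wedge e_j\wedge e_k$ to
$e_1\wedge e_j\wedge e_k$. So its rank is at least
$2(g-1)(g-2)\ge6g-6$. \qed

\end{document}
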